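\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\nn{{\mathbb N}}
\def\zz{{\mathbb Z}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\cs{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\st{{\mathsf T}}
\def\be{{\mathbf e}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Gaussian Upper Bounds Are Not Stable under Small Complex
Perturbations of the Coefficients\footnotetext{2020 {\it Mathematics Subject
Classification}. Primary: 35K08; Secondary: 42B37, 42B30, 35J25, 47D06.
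\endgraf {\it Key words and phrases}. Gaussian upper bound, reinforced
off-diagonal estimate, complex coefficient, Neumann condition, John domain,
Hardy space, Lusin-area function, Riesz transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.9cm}
{\small {\bf Abstract}\quad Let $n\ge3$. We construct a domain
$\Omega\subset\rn$, whose complement is a compact null set and whose
intersection with every large cube is a John domain, and a union
$E\subset\Omega$ of disjoint balls with the following property. For a complex
elliptic matrix $\sigma$, let $L_\sigma$ be the Neumann operator in divergence
form on $\Omega$ whose coefficient is $\sigma$ on $E$ and the identity
elsewhere. Then the heat kernel of $L_\sigma$ has a Gaussian upper bound if and
only if $\sigma$ is real. For every non-real $\sigma$, however close to the
identity and even if $L_\sigma$ is self-adjoint, the semigroup fails to be
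bounded on $L^q$ for large finite $q$. Thus Auscher's perturbation theorem
does not extend to heat kernels without H\"older regularity. As applications,
for non-real $\sigma$ and $p$ close to $1$, the Hardy space $H^p_{L_\sigma}$
differs from $L^p$ and the local Riesz transform is unbounded on $L^p$.
Moreover, the semigroups of any two distinct real matrices are at distance
at least $c_n>0$ in the $L^1$ and $L^\infty$ operator norms, measured by the
supremum over time.}
\end{minipage}
\end{center}

\section{Introduction}

The harmonic analysis of an operator $L$ is governed by the estimates
available for its heat semigroup. The most useful one is the \emph{Gaussian
upper bound} for the kernel $h_t$ of $e^{-tL}$,
\begin{equation}\label{G}
|h_t(x,y)|\le Ct^{-n/2}\exp\{-c|x-y|^2/t\}.
\end{equation}
Duong and McIntosh \cite{dm} and Duong and Yan \cite{dy} showed that singular
integrals and Hardy spaces can be built on such a bound, with no regularity of
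the kernel. For operators which have only $L^p$--$L^q$ off-diagonal estimates,
a parallel theory holds in a restricted range of exponents; see
\cite{bk,au07,am,hmm}.

Bui, Cao, Ky, Yang and Yang \cite{bckyy} treated both situations at once.
They assumed that $L$ has a bounded $H_\infty$-functional calculus and
satisfies reinforced off-diagonal estimates in an interval $(p_L,q_L)$, and
characterized the Musielak-Orlicz-Hardy space $H_{\varphi,L}$ when the growth
function $\varphi$ satisfies a reverse H\"older condition of order
$(q_L/I(\varphi))'$, where $I(\varphi)$ is its critical upper type. Under
\eqref{G}, one has $(p_L,q_L)=(1,\infty)$ and this restriction disappears. It
is therefore a basic matter to decide which operators have the full range.

Consider $L=-\mathrm{div}(A\nabla)$ with the Neumann condition on a domain
$\Omega\subset\rn$, $n\ge3$. If $A$ is real, the Sobolev inequality on $\Omega$
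suffices for \eqref{G}; see \cite{ou}. If $A$ is complex, \eqref{G} may fail
even on $\rn$; see \cite{act,fr,hmm}. Those examples are necessarily far from
real, because Auscher \cite{au96} proved that \eqref{G} survives small complex
$L^\infty$ perturbations of real coefficients on $\rn$. His theorem was
extended to Lipschitz domains by Auscher and Tchamitchian \cite{at}, to
time-dependent coefficients by Hofmann and Kim \cite{hk}, to mixed boundary
conditions by ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf \cite{ehrt},
and to locally uniform domains by B\"ohnlein, Ciani and Egert \cite{bce}.

In all these results, what is perturbed is the H\"older regularity of
solutions, and \eqref{G} is deduced afterwards. The difficulty of perturbing
Gaussian bounds directly is pointed out in \cite[Section 9]{bce}. Two facts
suggest that regularity might be dispensable. First, Duong and Ouhabaz
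\cite{do} obtained Gaussian bounds for complex multiplicative perturbations
$bL$. Second, Egert \cite{eg} showed, under the Sobolev inequality alone, that
for each fixed $q\in(1,\infty)$ the semigroup is bounded on $L^q$ once $\Im A$
is small enough; see also \cite{ehrt}. This leads to the question
\emph{whether the Gaussian upper bound itself, or at least the full range
$(p_L,q_L)=(1,\infty)$, is stable under small complex perturbations of real
coefficients}.

The purpose of this paper is to answer this question in the negative. We
construct one domain $\Omega$, which satisfies the Sobolev inequality, and one
set $E\subset\Omega$. For a constant elliptic matrix $\sigma$, let $L_\sigma$
have the coefficient $\sigma$ on $E$ and the identity elsewhere. We prove the
following.
\begin{enumerate}
\item[(i)] $L_\sigma$ satisfies \eqref{G} if and only if $\sigma$ is real.
For \emph{every} non-real $\sigma$, one necessarily has $p_L>1$ and
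$q_L<\infty$, and there is a weak solution of $L_\sigma v=f$, with $f$ bounded,
which is not locally in $L^q$ for some finite $q$ (see Theorem \ref{main}
below). This applies to nonnegative self-adjoint operators arbitrarily close to
the Neumann Laplacian.
\item[(ii)] For non-real $\sigma$ and $p$ close to $1$, the Lusin-area function
and the local Riesz transform of $L_\sigma$ are unbounded on $L^p$ (see Theorem
\ref{hardy} below).
\item[(iii)] The instability is already visible for real coefficients. There
is a constant $c_n>0$ such that, for any two distinct real elliptic matrices
$\sigma$ and $\sigma'$,
$$\sup_{0<t\le1}\|e^{-tL_\sigma}-e^{-tL_{\sigma'}}\|_{L^\infty\to L^\infty}\ge c_n$$
(see Theorem \ref{real} below). By contrast, on $\rn$ and on Lipschitz domains,
heat kernels depend continuously on the coefficients; see \cite{cqhz,at}.
\end{enumerate}
Since $\Omega\cap(-2,2)^n$ is a John domain, the locally uniform domains in the
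perturbation theorem of \cite{bce} cannot be replaced by John domains.

The new ingredient is a geometric mechanism which amplifies an arbitrarily
small perturbation. We use configurations of flat cracks, called
\emph{devices}. Each device has a marked point, at which a certain harmonic
measure takes a value $\omega$. We open a tiny hole at this point and place a
small copy of the punctured device at each of many consecutive scales. This
produces a new device whose value is close to $e^{-T\omega}$, where $T>0$ is at
our disposal. Neither the John constant nor the ellipticity deteriorates. For
$T=2/|\omega|$, this map nearly doubles a small argument of $\omega$. After
finitely many repetitions $\omega$ enters the left half-plane. The punctured
device then acts as a conductance with negative real part, and an infinite
sequence of its copies produces a power singularity.

The individual tools are classical. The chambers below are a variant of the
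rooms and passages of Courant and Hilbert \cite{ch}. Replacing small holes by
their capacities goes back to Marchenko and Khruslov \cite{mk}. We also use
Eshelby's formula \cite{es} for a spherical inclusion and Campanato's method of
harmonic replacement. The forms in which we need them are proved below.

This paper is organized as follows. Section \ref{s2} collects the known facts
that we use. In Section \ref{s3}, we construct $\Omega$ and $E$ and prove the
Sobolev inequality. Section \ref{s4} computes the effect of one small device,
and Section \ref{s5} that of a chain of devices. We prove (i) in Section
\ref{s6}, and (ii) and (iii) in Section \ref{s7}.

We end this section with some notation. We fix $n\ge3$ and let $p^*:=np/(n-p)$
and $1/p+1/p'=1$. We write $Q_r:=(-r,r)^n$, $Q(x,r):=x+Q_r$, and
$\be_1,\ldots,\be_n$ for the standard basis. The product $\xi\cdot\xi'$ is
bilinear, $\chi_V$ is the characteristic function of $V$, and $\|\cdot\|_p$ is
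the $L^p$ norm. The relation $f\ls g$ stands for $f\le Cg$, and $f\sim g$ for
$f\ls g\ls f$. We fix $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$ and
$\zeta=1$ on $Q_{3/2}$.

\section{Preliminaries}\label{s2}

\subsection{The operators}

Let $\ce$ be the set of complex $n\times n$ matrices $\sigma$ with
$\Re(\sigma\xi\cdot\bar\xi)>0$ for all $\xi\in\mathbb C^n\setminus\{0\}$. Given
a measurable set $E$ and $\sigma\in\ce$, let
$$A_\sigma:=\sigma\chi_E+I\chi_{\rn\setminus E},\qquad
\fa(u,v):=\int A_\sigma\nabla u\cdot\nabla v.$$
Let $\Omega$ be an open set with null complement. We identify $L^p(\Omega)$ with
$L^p(\rn)$, but derivatives are taken in $\Omega$. Let $L_\sigma$ be the
operator associated with the form $\fa(u,\bar v)$ on $W^{1,2}(\Omega)$. It is
maximal accretive and sectorial, and $L_\sigma^*=L_{\sigma^*}$. Suppose that
\begin{equation}\label{sob}
\|u\|_{2^*}\le C\|\nabla u\|_2\qquad\text{for all }u\in W^{1,2}(\Omega).
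\end{equation}
Then $L_\sigma$ is one-to-one and has a bounded $H_\infty$-functional calculus,
which is Assumption (A) of \cite{bckyy}. Moreover, $(1+L_\sigma)^{-1}$ is
bounded from $L^2$ to $L^{2^*}$ and from $L^{(2^*)'}$ to $L^2$.

On $\rn$, the \emph{reinforced $(p_L,q_L)$ off-diagonal estimates} (Assumption
(B) of \cite{bckyy} for second order operators) state that, for
$p_L<p\le q<q_L$, integers $k\ge0$, $t>0$ and closed sets $V,V'$,
$$\|\chi_{V'}(tL)^ke^{-tL}(\chi_Vf)\|_q\le C_{(p,q,k)}
t^{-\frac n2(\frac1p-\frac1q)}e^{-c[d(V,V')]^2/t}\|f\|_p.$$
In particular, they make the semigroup uniformly bounded on $L^q$ for
$q\in(p_L,q_L)$.

The following lemma is standard; see \cite[Chapters 4 and 6]{ou}. The bound
holds for all $t>0$ because the hypotheses are invariant under dilations.

\begin{lemma}\label{gauss}
If \eqref{sob} holds and $\sigma\in\ce$ is real, then $e^{-tL_\sigma}$ is a
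contraction on $L^1$ and on $L^\infty$, and its kernel satisfies \eqref{G} for
all $t>0$.
\end{lemma}

\subsection{John domains and reflection}

A bounded domain $V$ is a \emph{$\kappa$-John domain} if each of its points can
be joined to a fixed center by a curve $\gamma$, parametrized by arc length
from that point, with $d(\gamma(s),\partial V)\ge\kappa s$. We use the
following theorem of Bojarski \cite{bo}.

\begin{lemma}\label{boj}
Let $V$ be a $\kappa$-John domain and $1\le p<n$. For $u\in W^{1,p}(V)$ with
mean value $u_V$, one has
$\|u-u_V\|_{L^{p^*}(V)}\le C_{(n,p,\kappa)}\|\nabla u\|_{L^p(V)}$.
\end{lemma}

Let $V$ be open and $\Sigma$ a closed null set. We call $h$ \emph{Neumann
harmonic} in $V\setminus\Sigma$ if $\int\nabla h\cdot\nabla\phi=0$ for all
$\phi\in W^{1,2}(V\setminus\Sigma)$ vanishing outside a compact subset of $V$.
Where a component of $V\setminus\Sigma$ is locally a half-space or a
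right-angled wedge, even reflections extend $h$ from this component to an
ordinary harmonic function. Thus $h$ has one-sided values there and satisfies
the usual interior estimates. We refer to this as \emph{reflection}.

\section{Construction of the domain}\label{s3}

\subsection{A self-similar sequence of chambers}

The closed set $\st:=\{x_2=0\}\cup\{x_1=0,\ x_2\ge0\}$ divides $\rn$ into three
\emph{sheets},
$$F:=\{x_1>0,\ x_2>0\},\qquad H:=\{x_1<0,\ x_2>0\},\qquad P:=\{x_2<0\}.$$
Let $K\ge8$ and $\tau\in(0,1/8)$; they are fixed in Lemma \ref{chamber}. Put
$r_j:=K^{-j}$ and $x_*:=\be_1+\be_2/2$. For $j\in\zz$, the \emph{wall}
$$W_j:=r_j\big[(\overline F\cap\partial Q_1)\setminus B(x_*,\tau)\big]$$
separates two chambers of $F$, which communicate through the \emph{door}
$r_j[\partial Q_1\cap B(x_*,\tau)]$. For $N\in\nn\cup\{\infty\}$, let
$$Y_N:=(F\cup H)\setminus\bigcup_{1\le j\le N}W_j,\qquad
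Y_\zz:=(F\cup H)\setminus\bigcup_{j\in\zz}W_j.$$
For a function $v$ on $Y_N$, define
$$\Gamma_j(v):=\Big(r_j^{2-n}\int_{Y_N\cap Q_{2r_j}}|\nabla v|^2\Big)^{1/2}.$$

Near the point $r_j\be_2$, the set $\st\cup W_j$ is a rotated copy of $\st$.
Precisely, let
$$Ry:=(y_2,-y_1,y_3,\ldots,y_n),\qquad \pi_j(y):=r_j(\be_2+Ry/4),\qquad
Z_j:=\pi_j(Q_1).$$
Then $\pi_j$ maps $F\cap Q_1$ into the chamber inside $W_j$, maps $H\cap Q_1$
into the chamber outside $W_j$, and maps $P\cap Q_1$ into $H$. Also
$Z_j\subset Q_{3r_j/2}\setminus\overline{Q_{2r_{j+1}}}$.

\begin{lemma}\label{chamber}
There exist $K$ and $\tau$, depending only on $n$, and a real function $G$ on
$Y_\zz$ with the following properties.

{\rm(i)} If $1\le j\le N$ and $h\in W^{1,2}(Y_N\cap Q_{2r_j})$ is Neumann
harmonic, then $\Gamma_{j+1}(h)\le\frac14\Gamma_j(h)$.

{\rm(ii)} $G$ is Neumann harmonic away from the origin,
$G(x/K)=K^{n-2}G(x)$, and $\int_S\nabla G\cdot\nabla\zeta=1$ for
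$S\in\{F,H\}$.

{\rm(iii)} Let $G_1,G_2,G_3$ be the values of $G\circ\pi_0$ at the origin, taken
from $F,H,P$, respectively. Then $\gamma:=G_1-G_2>0$, and both
$g:=G_2/\gamma$ and $b:=G_3/\gamma$ belong to $(0,e^{-52})$.
\end{lemma}

\begin{proof}
By reflection, a Neumann harmonic function in $H\cap Q_2$ satisfies
$$\int_{H\cap Q_{2/K}}|\nabla h|^2\le C_{(n)}K^{-n}\int_{H\cap Q_2}|\nabla h|^2.$$
Fix $K$ so that $C_{(n)}K^{-2}\le1/16$ and $(K^{n-2}-1)^{-1}<e^{-52}$. On $H$,
let $G$ be the positive multiple of $|x|^{2-n}$ prescribed by (ii). It remains
to treat $F$. In this proof, $o(1)$ refers to $\tau\to0$.

Let $\xi:=1$ on $F\cap Q_1$, and let
$$\xi(x):=\min\Big\{1,\ \frac{\log^+(1/(4|x-x_*|))}{\log(1/(4\tau))}\Big\}
\quad\text{on }F\setminus\overline{Q_1}.$$
This function is continuous across the door. Its gradient is supported in the
half-ball $B^+:=B(x_*,1/4)\cap\{x_1>1\}$, and $\|\nabla\xi\|_n=o(1)$. If $m$ is
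the mean of $h$ on $B^+$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{logcut}
\int|h-m|\,|\nabla h|\,|\nabla\xi|\le o(1)\int_{B^+}|\nabla h|^2.
\end{equation}
For (i), rescale to $j=0$ and test the equation with $\xi\overline{(h-m)}$.
By \eqref{logcut}, $\int_{F\cap Q_1}|\nabla h|^2\le o(1)\int_{B^+}|\nabla h|^2$,
which proves (i) for small $\tau$.

To construct $G$, let $\mathsf C:=F\cap(Q_K\setminus\overline{Q_1})$, a
Lipschitz domain independent of $\tau$. Put $\mu:=1+(K^{n-2}-1)\xi$ on
$\mathsf C$ and extend $\mu$ by $\mu(x/K)=K^{n-2}\mu(x)$. The extension is
continuous across all doors. Let $\mathcal V$ be the Hilbert space of real
locally $W^{1,2}$ functions $w$ on $F\cap Y_\zz$ such that $w(Kx)=w(x)$,
$w|_{\mathsf C}\in W^{1,2}(\mathsf C)$ and $\int_{\mathsf C}w=0$. Since
$\mu\ge1$ on $\mathsf C$ and $\|\nabla\mu\|_{L^n(\mathsf C)}=o(1)$, the form
$\int_{\mathsf C}\nabla(\mu w)\cdot\nabla\phi$ is coercive on $\mathcal V$.
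By the Lax--Milgram lemma, there is $w\in\mathcal V$, with
$\|\nabla w\|_{L^2(\mathsf C)}=o(1)$, such that $\widetilde G:=\mu(1+w)$ satisfies
$$\int_{\mathsf C}\nabla\widetilde G\cdot\nabla\phi=0$$
for all $\phi\in\mathcal V$, and trivially also for constant $\phi$. If $\phi$
is a test function supported away from $0$ and $\infty$, scaling shows that
$$\int_F\nabla\widetilde G\cdot\nabla\phi=\int_{\mathsf C}\nabla\widetilde G\cdot
\nabla\Big(\sum_{k\in\zz}\phi(K^k\cdot)\Big)=0.$$
Thus $\widetilde G$ is Neumann harmonic away from the origin, and
$\widetilde G\to1$ in $W^{1,2}(\mathsf C)$ as $\tau\to0$.

Let $\Phi:=\int_F\nabla\widetilde G\cdot\nabla\zeta=\int_F\nabla\widetilde G\cdot\nabla\xi$.
Then $\Phi=o(1)$. We may test the equation with $(1-\xi)\widetilde G$, because
$\widetilde G$ decays like $|x|^{2-n}$ in the mean. With $m=1+o(1)$ the mean of
$\widetilde G$ on $B^+$, \eqref{logcut} gives
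$$K^{2-n}\int_{\mathsf C}|\nabla\widetilde G|^2
=\int_{K\mathsf C}|\nabla\widetilde G|^2
\le\int_F(1-\xi)|\nabla\widetilde G|^2
=m\Phi+o(1)\int_{\mathsf C}|\nabla\widetilde G|^2.$$
The left-hand side is positive: otherwise $\widetilde G$ would be a nonzero
constant on the connected set $F\cap Y_\zz$, contrary to its scaling. Hence
$\Phi>0$ for small $\tau$. Let $G:=\widetilde G/\Phi$ on $F$. By reflection,
$\Phi G_2\to1$ and $\Phi G_1\to K^{n-2}$, while $G_3$ does not depend on $\tau$.
Therefore $g\to(K^{n-2}-1)^{-1}$ and $b\to0$, which completes the proof of
Lemma \ref{chamber}.
\end{proof}

\subsection{Devices and the domain $\Omega$}

A \emph{device} is a pair $D=(\Sigma,E)$, where $\Sigma$ is a closed null set
that coincides with $\st$ outside $\overline{Q_{1/2}}$, and
$E\subset\overline{Q_{1/2}}$ is measurable. The \emph{trivial device} is
$(\st,\emptyset)$. A device is \emph{marked} if $\Sigma\cap\overline P=\{x_2=0\}$,
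$E\subset\{x_2>0\}$, and a ball $B(o,\varrho)\subset Q_{1/2}$ is specified such
that $o_2=0$, the ball misses $E$, and it meets $\Sigma$ only in $\{x_2=0\}$.
We use only the devices obtained from the trivial one and from the following
constructions.

\begin{definition}\label{dev}
(i) Let $\Sigma_*:=\st\setminus B(\be_2/4,1/8)$, so that a window joins $F$ to
$H$, and let $B_*:=B(\be_1/4+3\be_2/8,1/16)$. A \emph{seed} is a device
$(\Sigma_*,B(x_0,s))$ with $\overline{B(x_0,s)}\subset B_*$, marked by
$B(o,1/8)$, where $o_2=0$ and $|o-\be_1/4|<1/16$. The number $s$ and the
coordinates of $x_0$ and $o$ are required to be rational.

(ii) For $\rho\in(0,1)$, let $\rho D:=(\rho\Sigma,\rho E)$; a marked ball is
dilated as well. For marked $D$ and $\delta\in(0,1/8)$, the \emph{punctured
device} is $D^\delta:=(\Sigma\setminus B(o,\delta\varrho),E)$.

(iii) Let $N\in\nn\cup\{\infty\}$ and let $(\Sigma_j,E_j)$, $1\le j\le N$, be
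devices. Their \emph{chain} is the device $(\Sigma,E)$ defined as follows.
Outside the cubes $Z_j$, $1\le j\le N$, the set $\Sigma$ equals
$\st\cup\bigcup_{1\le j\le N}W_j$. Inside $Z_j$, it equals
$\pi_j(\Sigma_j\cap Q_1)$. Finally, $E:=\bigcup_j\pi_j(E_j)$. If $N<\infty$, the
chain is marked by $B(r_N\be_1/2,r_N/4)$. The chain of $N$ copies of $D$ is
denoted by $\mathcal C_N(D)$.

(iv) Let $\cf$ be the smallest family of marked devices which contains the
seeds and is closed under $D\mapsto\mathcal C_N((\rho D)^\delta)$, for all
$N\in\nn$ and all rational $\rho,\delta\in(0,1/8)$. Let $\cf_\infty$ consist of
the devices $\mathcal C_\infty((\rho D)^\delta)$, with $D\in\cf$ and the same
$\rho,\delta$.

(v) The family $\cf\cup\cf_\infty$ is countable. Fix a sequence
$\{D_j\}_{j\in\nn}$ of its members in which each of them occurs infinitely
often. Let $(\Sigma,E)$ be the chain of $\{2^{-j}D_j\}_{j\in\nn}$, and let
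$$\Omega:=\rn\setminus(\Sigma\cap\overline{Q_1}).$$
\end{definition}

In the statements of Sections \ref{s6} and \ref{s7}, $L_\sigma$ always refers to
the sets $\Omega$ and $E$ in (v). Note that $E$ is a union of disjoint balls
contained in $\Omega$.

\begin{lemma}\label{john}
For $r\ge2$, the set $\Omega\cap Q_r$ is a $\kappa$-John domain, with $\kappa$
depending only on $n$. Moreover, let $V$ be either $\Omega$ or
$\rn\setminus\Sigma$ for one of the above devices. If $1\le p<n$,
$u\in L^s(\rn)$ for some $s\in[p,\infty)$, and $\nabla u\in L^p(V)$, then
\begin{equation}\label{sobp}
\|u\|_{p^*}\le C_{(n,p)}\|\nabla u\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Define the \emph{boxes} of a device recursively. Seeds and the trivial device
have none, dilation dilates them, and puncturing leaves them unchanged. The
boxes of a chain are the sets $F\cap Q_{r_j}$, $1\le j\le N$, and the images
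under $\pi_j$ of the boxes of the inserted devices. Each box is a similar copy
of $F\cap Q_1$ and has one door. Let $\Sigma^\circ$ be the union of $\st$ and of
the boundaries of all boxes with their doors removed. Thus $\Sigma^\circ$ is the
closed null set obtained from $\Sigma$ by sealing all windows and punctures.

The \emph{room} of a box is the box with the closures of its proper sub-boxes
removed. After normalizing the box to $F\cap Q_1$, its room is
$$(F\cap Q_1)\setminus\big(\overline{Q_s}\cup\overline{Q(\be_2,s')}\big),
\qquad 0\le s,s'\le1/8.$$
Every point of this set lies in a rectangular parallelepiped contained in it
which shares a cube of side $1/2$ with $F\cap Q_1\cap\{1/4<x_2<3/4\}$. Hence
rooms are John domains with a uniform constant. If a box has size $t$, the two
half-balls of radius $t/4$ at its door lie in its own room and in the room of
its parent. For the largest box, the parent room is the part of $F\cap Q_r$
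outside it, which has the same form.

From a point of a room, follow a John curve to the center of that room. Then
pass through the door to a central point of the outer half-ball. This costs
length $\ls t$, at distance $\gs t$ from $\Sigma^\circ$. Next follow a John curve
of the parent room; after length $s$, its distance to $\Sigma^\circ$ is
$\gs t+s$. Continue in this way. Since the size grows by a factor of at least
$8$ from a box to its parent, the total length used before leaving a box of
size $t$ is $\ls t$. Therefore the three components of
$Q_r\setminus\Sigma^\circ$ are John domains, with a constant depending only on
$n$.

The same argument applies to $Q_r\setminus(\Sigma^\circ\cap\overline{Q_1})$ for
the device in Definition \ref{dev}(v). Now the outermost room is $Q_r$ with
$\st\cap\overline{Q_1}$ and $\overline{F\cap Q_{r_1}}$ removed, which is a John
domain uniformly in $r\ge2$. The resulting John domain is a dense subset of
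$\Omega\cap Q_r$, so the latter is a John domain as well.

Finally, apply Lemma \ref{boj} to these domains and let $r\to\infty$. The mean
values of $u$ tend to $0$, and \eqref{sobp} follows from Fatou's lemma.
\end{proof}

\section{The effect of one device}\label{s4}

For a device $D=(\Sigma,E)$, let $\dot W(\rn\setminus\Sigma)$ be the space of
$u\in L^{2^*}$ with $\nabla u\in L^2(\rn\setminus\Sigma)$. By \eqref{sobp}, it is
a Hilbert space with norm $\|\nabla u\|_2$. We define $\dot W(Y_N)$ in the same
way; \eqref{sobp} holds there because it holds for chains of trivial devices.

For $\sigma\in\ce$, the Lax--Milgram lemma gives a unique function
$\psi=\psi_{D,\sigma}$, the \emph{potential} of $D$, such that
$$\psi-(1-\zeta)\chi_F\in\dot W(\rn\setminus\Sigma),\qquad
\fa(\psi,\phi)=0\quad\text{for all }\phi\in\dot W(\rn\setminus\Sigma).$$
By reflection and the decay of harmonic functions in exterior domains,
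\begin{equation}\label{decay}
|\psi(x)-\chi_F(x)|+|x||\nabla\psi(x)|\ls|x|^{2-n}\qquad\text{for }x\notin Q_1.
\end{equation}
If $\sigma$ is real, testing with $(\psi-1)^+$ and $\psi^-$ shows that
$0\le\psi\le1$. If $D$ is marked, then $\psi=0$ on $P$. We write $o^\pm$ for
evaluation at $o$ from the side $\pm x_2>0$, and define
$$\omega(D,\sigma):=\psi_{D,\sigma}(o^+),\qquad
\lambda(D,\sigma):=\omega(D,\sigma)+g+b,$$
with $g$ and $b$ as in Lemma \ref{chamber}.

\subsection{Seeds}

\begin{lemma}\label{seed}
Let $\sigma,\sigma'\in\ce$ be distinct and let $\epsilon>0$. There is a seed $D$
such that $\omega(D,\sigma)\ne\omega(D,\sigma')$ and both numbers are within
$\epsilon$ of the same point of $[1/2,1]$.
\end{lemma}

\begin{proof}
Let $\psi_*$ be the potential of $(\Sigma_*,\emptyset)$. By symmetry in $x_1$,
it equals $1/2$ on the window. Testing with $(1/2-\psi_*)^+\chi_F$ gives
$1/2\le\psi_*\le1$ on $F$.

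We claim that the vectors $\nabla\psi_*(x)$, $x\in B_*$, span $\rn$. Otherwise
some directional derivative of $\psi_*$ vanishes in $B_*$. By analyticity, it
vanishes for the reflected extension of $\psi_*|_F$ to
$\rn\setminus\overline{Q_{1/2}}$. This extension tends to $1$ at infinity, so it
is identically $1$. Then $\psi_*=1$ on the connected set
$\{x_2>0\}\setminus\Sigma_*$, contrary to \eqref{decay} on $H$. By the claim,
there is a rational point $x_0\in B_*$ such that
\begin{equation}\label{differ}
(\sigma+(n-1)I)^{-1}\nabla\psi_*(x_0)\ne(\sigma'+(n-1)I)^{-1}\nabla\psi_*(x_0).
\end{equation}

Let $E:=B(x_0,s)$, and let $\psi$ and $\psi'$ be the potentials of
$(\Sigma_*,E)$ for $\sigma$ and $\sigma'$. The function $\phi:=\psi-\psi_*$
satisfies $\|\nabla\phi\|_2\ls s^{n/2}$, by the energy estimate, and
\begin{equation}\label{incl}
\int\nabla\phi\cdot\nabla v=-\int_E(\sigma-I)\nabla\psi\cdot\nabla v
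\qquad\text{for all }v\in\dot W(\rn\setminus\Sigma_*).
\end{equation}
The function $v_i(x):=(x-x_0)_i\min\{1,s^n|x-x_0|^{-n}\}$ satisfies
$\Delta v_i=n\partial_i\chi_E$. Insert $v_i$, multiplied by a fixed cutoff
function supported in $B_*$ and equal to $1$ near $x_0$, into \eqref{incl}. We
obtain
$$n\int_E\nabla\phi+(\sigma-I)\int_E\nabla\psi=O(s^{3n/2}).$$
Hence $|E|^{-1}\int_E\nabla\psi\to n(\sigma+(n-1)I)^{-1}\nabla\psi_*(x_0)$ as
$s\to0$, and similarly for $\psi'$.

By \eqref{differ} and the divergence theorem, $\psi$ and $\psi'$ have different
traces on $\partial E$ for small $s$. Their difference is therefore a nonzero
Neumann harmonic function in the connected set
$\{x_2>0\}\setminus(\Sigma_*\cup\overline E)$. By uniqueness in the Cauchy
problem, it does not vanish identically on the disc
$\{x_2=0,\ |x-\be_1/4|<1/16\}$. Choose a rational point $o$ of this disc at which
it is nonzero. Since $\psi$ and $\psi'$ converge to $\psi_*$ uniformly on the
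disc as $s\to0$, the lemma follows.
\end{proof}

\subsection{Small punctured devices}

Let $X:=W^{1,2}(Q_1\setminus\st)$. For $u\in X$, let
$\cs_Du\in W^{1,2}(Q_1\setminus\Sigma)$ be the function which has the same trace
as $u$ on $\partial Q_1$ and satisfies $\fa(\cs_Du,\phi)=0$ for all
$\phi\in W^{1,2}(Q_1\setminus\Sigma)$ with zero trace on $\partial Q_1$. We write
$\cs_0$ when $D$ is trivial. The \emph{response} of $D$ is the bilinear form
$$\Lambda_{D,\sigma}(u,v):=\int_{Q_1}A_\sigma\nabla\cs_Du\cdot\nabla\cs_Dv
-\int_{Q_1}\nabla\cs_0u\cdot\nabla\cs_0v.$$
It depends only on the traces of $u$ and $v$ on $\partial Q_1$. In the first
integral, $\cs_Dv$ may be replaced by any function in
$W^{1,2}(Q_1\setminus\Sigma)$ with the same trace.

Let $u^F,u^H,u^P$ be the three values of $\cs_0u$ at the origin. Let $[u]$ be
the distance in $X$ from $u$ to the span of $\chi_{F\cup H}$ and $\chi_P$. For
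marked $D$, put
$$\ell_\sigma(u):=\omega(D,\sigma)u^F+[1-\omega(D,\sigma)]u^H-u^P.$$

\begin{proposition}\label{small}
Let $D\in\cf$, $\sigma\in\ce$ and $\eta\in(0,1)$. If $\rho$ is small enough, and
then $\delta$ is small enough depending on $\rho$, there is a number
$c\in(0,\eta)$, depending only on $D$, $\rho$ and $\delta$, such that, for all
$u,v\in X$,
$$\big|\Lambda_{(\rho D)^\delta,\sigma}(u,v)-c\,\ell_\sigma(u)\ell_{\sigma^T}(v)\big|
\le\eta[u][v]+\eta c\|u\|_X\|v\|_X.$$
\end{proposition}

\begin{proof}
We may assume that $\|u\|_X,\|v\|_X\le1$. All estimates below are uniform in
such $u$ and $v$.

{\bf Step 1.} \emph{Dilation.} Let $\bar u:=u^F\chi_F+u^H\chi_H+u^P\chi_P$ and
$k:=\cs_0u-\bar u$. By reflection, $|k(x)|\ls|x|$ and $|\nabla k|\ls1$ on
$Q_{1/2}$. The function
$$\Psi(x):=u^H\chi_{\{x_2>0\}}(x)+(u^F-u^H)\psi_{D,\sigma}(x/\rho)+u^P\chi_P(x)$$
solves the equation for the device $\rho D$. Let $\zeta_\rho:=\zeta(\cdot/\rho)$
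and
$$w:=\Psi+(1-\zeta_\rho)k-(1-\zeta_{1/2})(\Psi-\bar u).$$
Then $w=\Psi$ on $Q_\rho$ and $w=\cs_0u$ near $\partial Q_1$. By \eqref{decay},
the gradient of the last term is $O(\rho^{n-2})$ on $Q_1$. If $\phi$ is a test
function for $\rho D$ with zero trace on $\partial Q_1$, then
$\int\nabla k\cdot\nabla((1-\zeta_\rho)\phi)=0$. Hence, by \eqref{sobp},
$$\big|\fa((1-\zeta_\rho)k,\phi)\big|
=\Big|\int(\phi\nabla k-k\nabla\phi)\cdot\nabla\zeta_\rho\Big|
\ls\rho^{n/2}\|\nabla\phi\|_2.$$
Taking $\phi=\overline{\cs_{\rho D}u-w}$, we conclude that
\begin{equation}\label{approx}
\|\nabla(\cs_{\rho D}u-w)\|_2\ls\rho^{n/2}+\rho^{n-2}=o(\rho^{n/2-1}).
\end{equation}

We draw two consequences. First, $\|\nabla w-\nabla\cs_0u\|_2\ls\rho^{n/2-1}$,
and the coefficient equals $I$ outside $Q_\rho$. Thus
$|\Lambda_{\rho D,\sigma}(u,v)|\ls\rho^{n/2-1}$. Since $\rho D$ is not
punctured, its response vanishes when either argument is $\chi_{F\cup H}$ or
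$\chi_P$. It follows that
\begin{equation}\label{closed}
|\Lambda_{\rho D,\sigma}(u,v)|\ls\rho^{n/2-1}[u][v].
\end{equation}
Second, let $\ell'_\sigma(u):=\cs_{\rho D}u(\rho o^+)-\cs_{\rho D}u(\rho o^-)$.
The corresponding jump of $w$ is $\ell_\sigma(u)$. The function
$\cs_{\rho D}u-w$ is Neumann harmonic on each half of the marked ball of
$\rho D$. By reflection, \eqref{sobp} and \eqref{approx},
\begin{equation}\label{jump}
|\ell'_\sigma(u)-\ell_\sigma(u)|\ls\rho^{1-n/2}\|\cs_{\rho D}u-w\|_{2^*}\to0
\qquad\text{as }\rho\to0.
\end{equation}

{\bf Step 2.} \emph{Puncturing.} Fix $\rho$, and now write $D=(\Sigma,E)$ for
$\rho D$ and $B=B(o,\varrho)$ for its marked ball. Constants may depend on
$\rho$. Let $\Delta_\delta:=\{x_2=0\}\cap B(o,\delta\varrho)$. The energy space of
$D^\delta$ consists of the functions in $W^{1,2}(Q_1\setminus\Sigma)$ whose two
traces agree on $\Delta_\delta$.

Let $\theta_0$ be the capacitary potential of $\overline{\Delta_\delta}$ in $B$,
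extended by zero. Put
$$\theta:=\tfrac12\,\mathrm{sgn}(x_2)\,\theta_0,\qquad c:=\|\nabla\theta\|_2^2.$$
Then $c\sim\delta^{n-2}$, and $\theta$ minimizes the Dirichlet integral among
functions on $B\setminus\{x_2=0\}$ with zero trace on $\partial B$ and jump $1$
across $\Delta_\delta$. The maximum principle gives
$0\le\theta_0(x)\le(\delta\varrho/|x-o|)^{n-2}$. By Caccioppoli's inequality,
$\|\nabla\theta\|_{L^2(B\setminus\frac12B)}\ls\delta^{n-2}$.

Let $\phi$ be in the energy space of $D^\delta$, with zero trace on
$\partial Q_1$. Split $\phi$ by a fixed cutoff function supported in $B$ and
equal to $1$ on $\frac12B$. The inner part is orthogonal to $\theta$ by
minimality. Hence
\begin{equation}\label{orth}
|\fa(\theta,\phi)|\ls\delta^{n-2}\|\nabla\phi\|_2.
\end{equation}
On $\pm x_2>0$, let $k$ now be the product of $\cs_Du-\cs_Du(o^\pm)$ with a
standard cutoff function supported in $B(o,2\delta\varrho)$ and equal to $1$ on
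$B(o,\delta\varrho)$. By reflection, $\|\nabla k\|_2\ls\delta^{n/2}$. The function
$$\phi:=\cs_{D^\delta}u-\cs_Du+\ell'_\sigma(u)\theta+k$$
has no jump across $\Delta_\delta$ and has zero trace on $\partial Q_1$. Thus
$\fa(\phi,\bar\phi)=\fa(\ell'_\sigma(u)\theta+k,\bar\phi)$, and \eqref{orth} gives
$\|\nabla\phi\|_2\ls\delta^{n-2}+\delta^{n/2}$. Consequently, as $\delta\to0$,
$$\big\|\nabla\big(\cs_{D^\delta}u-\cs_Du+\ell'_\sigma(u)\theta\big)\big\|_2=o(\sqrt c).$$
The same holds for the solution operators $\cs^T$ of the matrix $\sigma^T$.
The equations for $\cs_Du$ and $\cs_D^Tv$ now yield
\begin{align*}
\Lambda_{D^\delta,\sigma}(u,v)-\Lambda_{D,\sigma}(u,v)
&=\fa\big(\cs_{D^\delta}u-\cs_Du,\ \cs^T_{D^\delta}v-\cs^T_Dv\big)\\
&=c\,\ell'_\sigma(u)\ell'_{\sigma^T}(v)+o(c).
\end{align*}
Combining this with \eqref{closed} and with \eqref{jump} for $\sigma$ and
$\sigma^T$, we finish the proof of Proposition \ref{small}.
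\end{proof}

\section{The effect of a chain of devices}\label{s5}

In the coordinates given by $\pi_j$, the matrix $\sigma$ becomes
$\widehat\sigma:=R^T\sigma R$. Let $\sigma^\sharp:=\widehat\sigma^{\,T}$. The map
$\sigma\mapsto\sigma^\sharp$ is a bijection of $\ce$ which preserves the real
matrices, and its fourth iterate is the identity. For $\lambda\ne0$ and $T>0$,
let
\begin{equation}\label{map}
f(\lambda,T):=g+b+\frac b\lambda+\Big(1-\frac b\lambda\Big)e^{-\lambda T}.
\end{equation}

\begin{proposition}\label{chain}
Let $D\in\cf$, $\sigma\in\ce$ and $\lambda:=\lambda(D,\sigma^\sharp)$.

{\rm(i)} If $\lambda\ne0$ and $T,\epsilon>0$, then there is $D'\in\cf$ such that
$|\lambda(D',\sigma)-f(\lambda,T)|<\epsilon$. Given $D$, $T$ and $\epsilon$, one
device $D'$ can be chosen to serve for two prescribed matrices $\sigma$.

{\rm(ii)} If $\Re\lambda<0$, then there exist $D'\in\cf_\infty$ and
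$q<\infty$ such that $\psi_{D',\sigma}\notin L^q(Q_1)$.
\end{proposition}

\begin{proof}
Let $\eta$ be small. Choose rational $\rho,\delta$ and the number $c<\eta$ as in
Proposition \ref{small} for the matrix $\widehat\sigma$. Put
$\Lambda:=\Lambda_{(\rho D)^\delta,\widehat\sigma}$ and
$D':=\mathcal C_N((\rho D)^\delta)$, where $N\in\nn\cup\{\infty\}$. Unless
otherwise stated, constants depend on $n$, $D$ and $\sigma$, but not on
$\eta,\rho,\delta,N$ or $j$. In particular,
\begin{equation}\label{rough}
|\Lambda(u,v)|\ls\eta[u][v]+c\|u\|_X\|v\|_X.
\end{equation}

For $1\le j\le N$, let $O_j:=Y_N\cap Q_{2r_j}$ and
$V_j:=O_j\setminus\overline{Q_{2r_{j+1}}}$. Then $V_j=r_jV$ for a fixed set $V$.
Its components $V\cap F$ and $V\cap H$ are connected finite unions of Lipschitz
domains, so they support the Poincar\'e inequality. For a function $v$ on $Y_N$,
write $v_j:=v\circ\pi_j\in X$. Then
$[v_j]\ls r_j^{1-n/2}\|\nabla v\|_{L^2(V_j)}$. Moreover,
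\begin{equation}\label{hardyineq}
\sum_{j\le k\le N}r_k^{n-2}\|v_k\|_X^2\ls\int_{O_j}|\nabla v|^2+r_j^{-2}\int_{V_j}|v|^2.
\end{equation}
Indeed, the means $m_k$ of $v$ over $V_k\cap F$ satisfy
$$r_{k+1}^{n/2-1}|m_{k+1}|\le K^{1-n/2}r_k^{n/2-1}|m_k|
+C\|\nabla v\|_{L^2(V_k\cup V_{k+1})},$$
and likewise on $H$. Since $K^{1-n/2}<1$, \eqref{hardyineq} follows by
summation. If $v\in\dot W(Y_N)$, the right-hand side of \eqref{hardyineq} is
$\ls\|\nabla v\|_2^2$, by \eqref{sobp}.

{\bf Step 1.} \emph{Elimination of the devices.} We look for $u$ with
$u-\chi_F\in\dot W(Y_N)$ and
\begin{equation}\label{red}
\int_{Y_N}\nabla u\cdot\nabla v+\sum_{1\le j\le N}(r_j/4)^{n-2}\Lambda(u_j,v_j)=0
\qquad\text{for all }v\in\dot W(Y_N).
\end{equation}
By \eqref{rough} and \eqref{hardyineq}, the sum is a form of norm $\ls\eta$ on
$\dot W(Y_N)$. Since $[(\chi_F)_j]=0$, the functional obtained by inserting
$\chi_F$ in its first argument has norm $\ls c$. Hence, for small $\eta$, there
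is a unique solution, and
\begin{equation}\label{start}
\|u-\chi_F\|_{2^*}+\|\nabla u\|_2\ls c.
\end{equation}
Because $\Lambda$ depends only on traces, $\cs_0u_j=u_j$.

Replace $u$ in each $Z_j$ by $(\cs_{(\rho D)^\delta}u_j)\circ\pi_j^{-1}$, and
extend it by zero to $P$. We claim that the resulting function is
$\psi_{D',\sigma}$. By \eqref{hardyineq}, it has finite energy and is locally in
$L^{2^*}$; here the bounds may depend on $\rho$ and $\delta$. By \eqref{red} and
the definition of $\Lambda$, it satisfies the equation of $D'$ against every
test function vanishing near the origin. Such test functions are dense, since
$\|\phi\nabla\zeta(\cdot/r)\|_2\ls\|\phi\|_{L^{2^*}(Q_{2r})}\to0$ as $r\to0$.
This proves the claim. In particular, $\psi_{D',\sigma}=u$ on $Y_N$ outside the
cubes $Z_j$.

{\bf Step 2.} \emph{The solution is nearly constant on each component of $V_j$.}
Write $\Gamma_j:=\Gamma_j(u)$ and $\zeta^j:=\zeta(\cdot/r_j)$. Define
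$U_j:=(U_j^F,U_j^H)$ by
$$U_j^S:=\int_S(u\nabla G-G\nabla u)\cdot\nabla\zeta^j,\qquad S\in\{F,H\}.$$
By Lemma \ref{chamber}(ii), $U_j^S$ is obtained by applying to $u(r_j\cdot)$ a
fixed bounded functional on $W^{1,2}(V\cap S)$ which takes the value $1$ on the
constant $1$. Hence the Poincar\'e inequality and \eqref{start} give
\begin{equation}\label{near}
\|u(r_j\cdot)-U_j^S\|_{W^{1,2}(V\cap S)}\ls\Gamma_j,
\end{equation}
and, for some constant $C_1$ and all $j<N$,
\begin{equation}\label{incr}
|U_{j+1}-U_j|\le C_1\Gamma_j,\qquad \Gamma_1+|U_1-(1,0)|\le C_1c.
\end{equation}

Let $h$ be the Neumann harmonic function in $O_j$ with the same trace as $u$ on
$\partial Q_{2r_j}$. Extend $\phi:=u-h$ by zero. Then
$\|\nabla\phi\|_2^2=\int\nabla u\cdot\nabla\bar\phi$. Test \eqref{red} with
$\bar\phi$ and use \eqref{rough}, \eqref{hardyineq} and \eqref{near}. This yields
$\Gamma_j(\phi)\ls\eta\Gamma_j+c|U_j|$. Since $\Gamma_j(h)\le\Gamma_j$, Lemma
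\ref{chamber}(i) shows that, for small $\eta$ and after enlarging $C_1$,
$$\Gamma_{j+1}\le\tfrac14\Gamma_j(h)+K^{n/2-1}\Gamma_j(\phi)
\le\tfrac12\Gamma_j+C_1c|U_j|.$$
We deduce by induction that
\begin{equation}\label{slave}
\Gamma_j\le4C_1c|U_j|\qquad\text{for }1\le j\le N.
\end{equation}
For $j=1$, this follows from \eqref{incr}. If it holds for $j$, then
$\Gamma_{j+1}\le3C_1c|U_j|$ and
$|U_{j+1}|\ge(1-4C_1^2c)|U_j|\ge\frac34|U_j|$, so it holds for $j+1$.

{\bf Step 3.} \emph{A recurrence for $U_j$.} For $j<N$, test \eqref{red} with
$v:=\chi_S(\zeta^j-\zeta^{j+1})G$. The only wall that meets the support of $v$ is
$W_j$. Since $G$ is Neumann harmonic,
$\int\nabla u\cdot\nabla v=U_{j+1}^S-U_j^S$. Also,
$v_j=r_j^{2-n}(\chi_SG)\circ\pi_0$, and $v_k=0$ for $k\ne j$. Therefore
$$U_{j+1}^S-U_j^S=-4^{2-n}\Lambda\big(u_j,(\chi_SG)\circ\pi_0\big).$$
By \eqref{near}, $\ell_{\widehat\sigma}(u_j)=U_j^F-U_j^H+O(\Gamma_j)$. By Lemma
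\ref{chamber}(iii),
$$\ell_{\sigma^\sharp}((\chi_FG)\circ\pi_0)=\gamma(\lambda-b),\qquad
\ell_{\sigma^\sharp}((\chi_HG)\circ\pi_0)=-\gamma b.$$
Let $\varepsilon:=4^{2-n}\gamma c$. We apply Proposition \ref{small}, noting that
$[u_j]\ls\Gamma_j\ls c|U_j|$ and $\|u_j\|_X\ls|U_j|$ by \eqref{slave}. We obtain
\begin{equation}\label{ode}
|U_{j+1}-(I-\varepsilon M)U_j|\ls\eta\varepsilon|U_j|,\qquad
M:=\begin{pmatrix}\lambda-b&b-\lambda\\-b&b\end{pmatrix}.
\end{equation}

{\bf Step 4.} \emph{Proof of} (i). Take $N:=\lceil T/\varepsilon\rceil$. By
\eqref{incr}, \eqref{ode} and the discrete Gronwall inequality, $U_N$ converges
to $e^{-TM}(1,0)^T$ as $\eta\to0$. Since $M^2=\lambda M$, the first component of
this vector is
$$1-\frac{\lambda-b}{\lambda}(1-e^{-\lambda T})=f(\lambda,T)-g-b.$$
The upper half of the marked ball of $D'$ lies in $(V_N\cap F)\setminus Z_N$. By
reflection, \eqref{near} and \eqref{slave},
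$\omega(D',\sigma)=U_N^F+O(c|U_N|)$. This proves the first assertion of (i). The
second follows because $\rho$ and $\delta$ can be chosen for two matrices at
once, while $c$, and hence $N$, does not depend on the matrix.

{\bf Step 5.} \emph{Proof of} (ii). Take $N:=\infty$ and $a:=-\Re\lambda>0$.
Since $\lambda\ne0$, the quantities $d_j:=U_j^F-U_j^H$ and
$s_j:=bU_j^F+(\lambda-b)U_j^H$ are linear coordinates of $U_j$. In these
coordinates, \eqref{ode} reads
$$|d_{j+1}-(1-\varepsilon\lambda)d_j|+|s_{j+1}-s_j|\ls\eta\varepsilon(|d_j|+|s_j|).$$
Fix $\eta$ small. By \eqref{incr}, $|d_1|\ge1/2$ and $|s_1|\le|d_1|$. If
$|s_j|\le|d_j|$, then
$$|d_{j+1}|\ge(1+\varepsilon a/2)|d_j|\ge|s_{j+1}|.$$
By induction, $|U_j|\gs(1+\varepsilon a/2)^{j-1}$ for all $j$. On
$Y_N\cap(Q_{2r_j}\setminus Q_{3r_j/2})$ we have $\psi_{D',\sigma}=u$. By
\eqref{near} and \eqref{slave}, the quadratic mean of $u$ over this set is
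$\gs|U_j|$. Thus, for $q\ge2$,
$$\int_{Q_1}|\psi_{D',\sigma}|^q\ge C_{(q)}\sum_{j\in\nn}K^{-jn}(1+\varepsilon a/2)^{jq}$$
with $C_{(q)}>0$. The series diverges for large $q$, which completes the proof of
Proposition \ref{chain}.
\end{proof}

\section{Instability of Gaussian upper bounds}\label{s6}

We can now state the main result of this paper.

\begin{theorem}\label{main}
Let $n\ge3$, let $\Omega$ and $E$ be as in Definition \ref{dev}(v), and let
$\sigma\in\ce$.

{\rm(i)} If $\sigma$ is real, then $L_\sigma$ satisfies \eqref{G} for all $t>0$.

{\rm(ii)} If $\sigma$ is not real, then there exist $q_0\in(2^*,\infty)$ and a
compactly supported function $v\in\bigcap_{k\in\nn}\mathrm{Dom}(L_\sigma^k)$ such
that $L_\sigma v\in L^\infty$ and $v\notin L^{q_0}$.

{\rm(iii)} If $\sigma$ is not real, then $\{e^{-tL_\sigma}\}_{0<t\le1}$ fails to be
uniformly bounded on $L^q$ for all sufficiently large finite $q$, and for all $q$
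sufficiently close to $1$. In particular, \eqref{G} fails, even for $0<t\le1$,
and the reinforced $(p_L,q_L)$ off-diagonal estimates can hold only with $p_L>1$
and $q_L<\infty$.
\end{theorem}

\begin{remark}
(i) One may take $\sigma:=(1+i\epsilon)I$ for any $\epsilon\ne0$. One may also
take $\sigma:=I+i\epsilon J$, where $J\ne0$ is real and antisymmetric and
$\epsilon\ne0$ is small. In the latter case, $L_\sigma$ is nonnegative and
self-adjoint.

(ii) The function $v$ is supported in $Q_1$. Hence Theorem \ref{main} holds, with
the same proof, on the bounded John domain $\Omega\cap Q_2$, with \eqref{G}
restricted to $0<t\le1$.

(iii) By \cite[Theorem 1]{eg}, $q_0$ must tend to $\infty$ as $\sigma$ tends to a
real matrix in $\ce$. Theorem \ref{main} shows that the smallness of $\Im A$ in
that result has to depend on $q$. We do not determine the optimal $q_0$.
\end{remark}

To prove Theorem \ref{main}, we iterate the map \eqref{map}.

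\begin{lemma}\label{amp}
{\rm(i)} If $\sigma\in\ce$ is not real, then $\Re\lambda(D,\sigma)<0$ for some
$D\in\cf$.

{\rm(ii)} If $\sigma,\sigma'\in\ce$ are real and distinct, then
$|\omega(D,\sigma)-\omega(D,\sigma')|\ge10^{-5}$ for some $D\in\cf$.
\end{lemma}

\begin{proof}
Let $t\ge e^{-3}$ and $|z|\le3$. With $\lambda=te^z$, we have
$$f(te^z,2/t)=e^{-2e^z}\Big[1+\Big(g+b+\frac b\lambda\Big)e^{2e^z}-\frac b\lambda\Big].$$
Here $|\lambda|^{-1}\le e^6$, $|e^{2e^z}|\le e^{41}$ and $g,b<e^{-52}$. Thus the
bracket is within $e^{-4}$ of $1$. By Cauchy's estimate,
\begin{equation}\label{log}
f(te^z,2/t)=\exp\{-2e^z+\vartheta(z)\},\qquad
|\vartheta(z)|,\ |\vartheta'(z)|\le\tfrac1{10}\quad\text{for }|z|\le2,
\end{equation}
where $\vartheta$ is holomorphic and is real for real $z$.

Define $\sigma_k$ by $\sigma_0:=\sigma$ and $\sigma_{k+1}^\sharp=\sigma_k$, so that
$\sigma_{k+4}=\sigma_k$. We construct devices $D^{(k)}\in\cf$ and write
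$\lambda_k:=\lambda(D^{(k)},\sigma_k)$. By Proposition \ref{chain}(i), whenever
$\lambda_k\ne0$ and $T>0$, we can make $\lambda_{k+1}$ as close as we wish to
$f(\lambda_k,T)$.

To prove (i), apply Lemma \ref{seed} with $\sigma':=\bar\sigma$. Since
$\omega(D,\bar\sigma)=\overline{\omega(D,\sigma)}$, we get a seed for which
$\lambda_0$ is not real and $\Re\lambda_0>e^{-3}$. Suppose that
$\lambda_k=te^{i\theta}$, where $t>e^{-3}$ and $0<|\theta|\le\pi/2$. By
\eqref{log}, $f(\lambda_k,2/t)$ has modulus at least $e^{-2.1}$ and argument
$\theta':=-2\sin\theta+\Im\vartheta(i\theta)$. Since $\vartheta(0)$ is real,
$$\Big(\frac4\pi-\frac1{10}\Big)|\theta|\le|\theta'|\le2.1.$$
We can therefore arrange that $|\lambda_{k+1}|>e^{-3}$ and
$1.1|\theta|<|\arg\lambda_{k+1}|<\pi$. After finitely many steps, $\lambda_k$ is
non-real and has negative real part.

For such $\lambda_k$, the curve $T\mapsto f(\lambda_k,T)$ spirals out to infinity.
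Hence $\lambda_{k+1}$ can again be made non-real with negative real part.
Stopping when $k$ is a multiple of $4$, we obtain (i).

To prove (ii), define $\sigma_k'$ and $\lambda_k':=\lambda(D^{(k)},\sigma_k')$ in the
same way, using the same devices. The numbers $\lambda_k$ and $\lambda'_k$ are
positive. Let $z_k:=|\log(\lambda_k'/\lambda_k)|$. By Lemma \ref{seed}, we can start
with $\lambda_0,\lambda_0'>e^{-3}$ and $0<z_0\le1/10$. Suppose that these
inequalities hold with $k$ in place of $0$. Take $t:=\min\{\lambda_k,\lambda_k'\}$ and
$T:=2/t$, and use \eqref{log} with $z=0$ and $z=z_k$. We can then arrange that
$$\lambda_{k+1},\ \lambda_{k+1}'>e^{-3},\qquad\tfrac32z_k<z_{k+1}<3z_k.$$
Let $k_1$ be the first index with $z_{k_1}>1/10$, and let $k$ be the largest
multiple of $4$ less than $k_1$. Then $z_k\ge3^{-4}/10$, and so
$|\lambda_k-\lambda_k'|\ge e^{-3}z_k\ge10^{-5}$. This proves (ii).
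\end{proof}

We next transplant potentials into $\Omega$. Fix a radial function
$\Theta\in C_c^\infty(B(0,1))$ with $0\le\Theta\le1$ and $\Theta=1$ on $B(0,1/2)$.
Let $j$ be so large that $Q_{2^{-j}}\subset B(0,1/2)$, and let $D_j$ be as in
Definition \ref{dev}(v). Define $v^{j}_\sigma$ to be zero outside $Z_j$ and to
satisfy
$$v^j_\sigma\circ\pi_j=\Theta\psi^j,\qquad\text{where }
\psi^j:=\psi_{D_j,\widehat\sigma}(2^j\cdot).$$

\begin{lemma}\label{transplant}
Let $t_j:=(r_j/4)^2$. The function $v^j_\sigma$ belongs to
$\bigcap_{k\in\nn}\mathrm{Dom}(L_\sigma^k)$, the function $L_\sigma v_\sigma^j$ is
bounded and supported in $Z_j$, and
\begin{equation}\label{Lv}
t_j(L_\sigma v^j_\sigma)\circ\pi_j=-2\nabla\Theta\cdot\nabla\psi^j-\psi^j\Delta\Theta.
\end{equation}
\end{lemma}

\begin{proof}
We work in the coordinates given by $\pi_j$. On the support of $\nabla\Theta$, the
crack is $\st$ and the coefficient is $I$. For every test function $\phi$,
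$$\fa(\Theta\psi^j,\phi)=\fa(\psi^j,\Theta\phi)
+\int(\psi^j\nabla\phi-\phi\nabla\psi^j)\cdot\nabla\Theta,$$
and the first term on the right vanishes. Since $\nabla\Theta$ is tangent to
$\st$, integration by parts on each sheet gives \eqref{Lv}.

By reflection, the right-hand side of \eqref{Lv} is, on each sheet, the
restriction of a function in $C_c^\infty(B(0,1))$ which vanishes on $B(0,1/2)$
and is even with respect to the faces of that sheet. Such functions belong to the
domain of the operator, which acts on them as $-\Delta$ and preserves their
class. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Lemmas \ref{gauss} and \ref{john}.

Let $\sigma$ be non-real. Apply Lemma \ref{amp}(i) to $(\widehat\sigma)^\sharp$, and
then Proposition \ref{chain}(ii) to $\widehat\sigma$. We obtain $D'\in\cf_\infty$
and $q_0<\infty$ such that $\psi_{D',\widehat\sigma}\notin L^{q_0}(Q_1)$. Choose a
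large $j$ with $D_j=D'$. By Lemma \ref{transplant}, $v:=v_\sigma^j$ has the
properties stated in (ii). Since $v\in L^{2^*}$, necessarily $q_0>2^*$.

To prove (iii), suppose that $\{e^{-tL_\sigma}\}_{0<t\le1}$ is uniformly bounded on
$L^q$ for some $q>q_0$. For large $\nu$, the operator $J:=(\nu+L_\sigma)^{-1}$ is
then bounded on $L^q$. It is also bounded from $L^2$ to $L^{2^*}$. By
interpolation, for $s\in[2,q]$, it maps $L^s$ to $L^{\tilde s}$, where
$$\frac1{\tilde s}-\frac1q=\beta\Big(\frac1s-\frac1q\Big),\qquad
\beta:=\frac{1/2^*-1/q}{1/2-1/q}\in(0,1).$$
Hence some power $J^k$ maps $L^2$ into $L^s$ for an $s>q_0$. Since
$v=J^k(\nu+L_\sigma)^kv$ has compact support, this contradicts (ii). The assertion
for $q$ close to $1$ follows by duality, because $\sigma^*$ is also non-real. This
finishes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}\label{s7}

\subsection{Hardy spaces and the Riesz transform}

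For $L:=L_\sigma$ and $f\in L^2$, the \emph{Lusin-area function} is
$$S_L(f)(x):=\Big\{\int_0^\infty\int_{B(x,t)}|t^2Le^{-t^2L}f(y)|^2\,
\frac{dy\,dt}{t^{n+1}}\Big\}^{1/2}.$$
For $p\in(1,2)$, the \emph{Hardy space} $H^p_L$ is the completion of
$\{f\in L^2:\ S_L(f)\in L^p\}$ in the norm $\|S_L(f)\|_p$. If $\sigma$ is real,
Theorem \ref{main}(i) and \cite[Section 2.3]{bckyy} show that $S_L$ is bounded on
$L^p$ for all $p\in(1,\infty)$. This is lost for every non-real $\sigma$.

\begin{theorem}\label{hardy}
Let $\sigma\in\ce$ be non-real and $L:=L_\sigma$. There is $p_0\in(1,2)$ such that,
for every $p\in(1,p_0)$, neither of the estimates
$$\|S_L(f)\|_p\le C\|f\|_p,\qquad\|\nabla(1+L)^{-1/2}f\|_p\le C\|f\|_p$$
holds for all $f\in L^2\cap L^p$. In particular, $H^p_L$ does not coincide with
$L^p$ with equivalent norms.
\end{theorem}

\begin{proof}
Let $q_0$ and $v$ be given by Theorem \ref{main}(ii) for $\sigma^*$. Let
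$p_0:=q_0'$ and $p\in(1,p_0)$. If some power $(1+L)^{-k}$ were bounded from $L^p$ to
$L^2$, duality would give $v\in L^{p'}$, which is false. We show that each of the
two estimates would produce such a power.

Assume the first estimate. For $s>0$, tile $\rn$ by cubes $Q$ of diameter $s$, and
let
$$a_Q^2:=s^{-n}\int_s^{2s}\int_Q|t^2Le^{-t^2L}f|^2\,\frac{dy\,dt}t.$$
Then $a_Q\ls\inf_QS_L(f)$. Since $p<2$,
$$\int_s^{2s}\|t^2Le^{-t^2L}f\|_2^2\,\frac{dt}t
\le s^n\Big(\sum_Qa_Q^p\Big)^{2/p}\ls s^{n-2n/p}\|f\|_p^2.$$
As $L$ is one-to-one, $e^{-s^2L}f=2\int_s^\infty t^2Le^{-t^2L}f\,\frac{dt}t$. Summing
over dyadic intervals gives $\|e^{-s^2L}f\|_2\ls s^{n/2-n/p}\|f\|_p$. Hence
$(1+L)^{-k}$ is bounded from $L^p$ to $L^2$ for $k>n/4$.

Assume the second estimate, and let $J:=(1+L)^{-1/2}$. By \eqref{sobp}, $J$ is
bounded from $L^p$ to $L^{p^*}$, and $p^*<2$ because $q_0>2^*$. Interpolate with the
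boundedness of $J$ on $L^2$ and iterate, as in the proof of Theorem
\ref{main}(iii). We find that some even power of $J$ maps $L^p$ to $L^s$ for an
$s\in((2^*)',2)$. Since $(1+L)^{-1}$ maps $L^s$ to $L^2$, the proof is complete.
\end{proof}

\subsection{Dependence on real coefficients}

\begin{theorem}\label{real}
There is a constant $c_n>0$ such that, for all distinct real $\sigma,\sigma'\in\ce$
and for $p\in\{1,\infty\}$,
$$\sup_{0<t\le1}\|e^{-tL_\sigma}-e^{-tL_{\sigma'}}\|_{L^p\to L^p}\ge c_n.$$
\end{theorem}

\begin{proof}
By duality, it suffices to consider $p=\infty$. Denote the supremum by $m$, and
write $L:=L_\sigma$ and $L':=L_{\sigma'}$. By Lemma \ref{amp}(ii), there is $D\in\cf$
with $|\omega(D,\widehat\sigma)-\omega(D,\widehat{\sigma'})|\ge10^{-5}$. Let
$j\to\infty$ through the indices with $D_j=D$, and put $v:=v_\sigma^j$ and
$v':=v_{\sigma'}^j$. Both functions take values in $[0,1]$. They are continuous
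from the side of $\pi_j(F)$ at the image of the marked point, so
$\|v-v'\|_\infty\ge10^{-5}$.

By \eqref{decay} and \eqref{Lv}, both $t_j(Lv)\circ\pi_j$ and $t_j(L'v')\circ\pi_j$
converge uniformly to $-\chi_F\Delta\Theta$. By dominated convergence,
$\|v-v'\|_2=o(t_j^{n/4})$. Now
$$v=e^{-t_jL}v+\int_0^{t_j}e^{-tL}Lv\,dt,$$
and similarly for $v'$ and $L'$. Subtracting these identities and using Lemma
\ref{gauss}, we see that
\begin{align*}
10^{-5}&\le m\big(\|v\|_\infty+t_j\|Lv\|_\infty\big)
+\|e^{-t_jL'}(v-v')\|_\infty+t_j\|Lv-L'v'\|_\infty\\
&\le m\big(1+\|\Delta\Theta\|_\infty+o(1)\big)+o(1).
\end{align*}
Thus the conclusion holds with $c_n:=10^{-5}/(1+\|\Delta\Theta\|_\infty)$, which
completes the proof of Theorem \ref{real}.
\end{proof}

\end{document}
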